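# Complete compact Lorentzian manifolds without closed geodesics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a smooth, compact, geodesically complete Lorentzian manifold with no closed geodesic of any causal type. This answers a problem of Allout and Chaib. Examples exist in every dimension $n$ such that $n-1$ is neither a prime nor a power of two, starting with $n=7$. We also construct, in every dimension $n\ge5$, a compact locally homogeneous Lorentzian manifold in which no geodesic closes up even as an unparametrized curve.

## 1. Introduction

By the theorem of Lyusternik and Fet, every compact Riemannian manifold of positive dimension has a closed geodesic. This is the most basic consequence of Morse theory for the energy functional on the free loop space. Piccione and Tausk [PT1] proved a Morse index theorem for indefinite metrics, with the stated aim of a Morse theory for strongly indefinite functionals. Global theories have since been built under hypotheses of symmetry, causality or growth [PT2, AM, BMP].

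The underlying question is whether topology forces geodesics to exist when the metric is indefinite. We show that, for closed geodesics, it does not, even if the manifold is compact, Lorentzian and geodesically complete.

All manifolds are connected and without boundary, and geodesics are nonconstant. Suppose that a geodesic $\alpha$ satisfies
$$\alpha(L)=\alpha(0),\qquad \dot\alpha(L)=k\,\dot\alpha(0)\qquad\text{for some }L>0. \tag{1}$$
It is *closed* if $k=1$. Following [ABZ], it is *weakly closed* if $k\ne1$.

A weakly closed geodesic is null. It satisfies $\alpha(L+s)=\alpha(ks)$, so it cannot be defined at the parameter $kL/(k-1)$, where its velocity would vanish. Hence it is incomplete, and $k>0$.

### Previous results

Closed geodesics are known to exist on the following compact Lorentzian manifolds:

- surfaces (Galloway [G2], who allows weakly closed geodesics, and Suhr [Su]);
- spacetimes with a covering that has a compact Cauchy surface (Tipler [T]; see also [G1]);
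- manifolds with a Killing field that is timelike somewhere (Flores, Javaloyes and Piccione [FJP]);
- homogeneous manifolds [ABZ] and locally symmetric manifolds (Allout [A]).

The general existence question appears in the problem list of Burns and Matveev [BM]. The best negative results were the following.

Allout, Belkacem and Zeghib [ABZ] found compact Lorentzian 3-manifolds without closed geodesics. These are incomplete, and they contain infinitely many weakly closed geodesics. The same authors found an example with neither closed nor weakly closed geodesics in signature $(2,4)$.

Allout and Chaib [AC] found a complete compact example without closed geodesics, again in signature $(2,4)$. They also gave complete compact Lorentzian examples whose closed geodesics are all null, or all spacelike. They asked [AC, Problem 1.2]:

> Does every compact geodesically complete Lorentz manifold admit a closed geodesic?

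### New results

**Theorem A.** *Let $n=d(2m+1)+1$ with $d\ge2$ and $m\ge1$. There is a compact parallelizable $n$-manifold $M$ with a time-oriented $C^\infty$ Lorentzian metric $g$ such that*

1. *every maximal geodesic of $g$ is defined on all of $\mathbb R$;*
2. *$g$ has no closed geodesic.*

The admissible dimensions $7,10,11,13,15,16,19,\dots$ are those for which $n-1$ is neither a prime nor a power of two. By completeness, these manifolds have no weakly closed geodesics either.

The manifold $M$ fibres over a circle, so its free loop space has infinitely many components. The only critical points of the energy are the constant loops. Thus compactness and completeness imply no Morse inequalities for closed Lorentzian geodesics, whatever index is used to grade them.

If completeness is not required, a simpler construction covers every dimension from five on.

**Theorem B.** *For every $n\ge5$ there are an $n$-dimensional solvable Lie group $G$, a cocompact lattice $\Lambda\subset G$ and a left-invariant Lorentzian metric such that $\Lambda\backslash G$ has neither closed nor weakly closed geodesics.*

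To my knowledge, no compact Lorentzian manifold with this last property was previously known.

### The idea of Theorem A

The manifold is the mapping torus of an Anosov automorphism of a nilmanifold built from Heisenberg groups, as in the Borel–Smale examples [Sm]. Let $z$ be the coordinate along the base.

The metric has a foliation by null hypersurfaces. The fibres $z\in\mathbb Z$ are leaves, which we call *walls*. Consecutive walls have opposite co-orientations, as at the boundary of a Reeb component. This confines each geodesic to a bounded range of $z$.

Within that range, two mechanisms exclude closed geodesics. The first is a null Heisenberg centre together with a lattice in irrational position, as in the flat example of [AC]. The second is strict monotonicity in $z$ of the metric on the other Heisenberg factors, as in the Sol example of [ABZ].

The main difficulty is completeness. Reeb-type null foliations are a classical source of incompleteness, as the Clifton–Pohl torus shows, and a null Killing field does not prevent incompleteness [HM]. Here the danger is a geodesic that approaches a wall in finite time with unbounded velocity. The Heisenberg bracket makes one momentum of such a geodesic very large. We let the slope of the foliation oscillate near the wall, so that this momentum creates barriers that the geodesic cannot pass.

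Sections 2–5 prove Theorem A, and Section 6 proves Theorem B.

## 2. The construction

### 2.1. The lattice

Let $N_0=\mathbb R^m\times\mathbb R^m\times\mathbb R$ be the Heisenberg group, with product
$$(\mathbf x,\mathbf a,y)(\mathbf x',\mathbf a',y')=(\mathbf x+\mathbf x',\ \mathbf a+\mathbf a',\ y+y'+\mathbf x\cdot\mathbf a').$$
The dilations $\delta_\lambda(\mathbf x,\mathbf a,y)=(\lambda\mathbf x,\lambda\mathbf a,\lambda^2y)$ are automorphisms.

Put $N=N_0^d$. The $j$-th factor has coordinates $x_{ij},a_{ij},y_j$, where $1\le i\le m$. A left-invariant frame is
$$X_{ij}=\partial_{x_{ij}},\qquad A_{ij}=\partial_{a_{ij}}+x_{ij}\partial_{y_j},\qquad Y_j=\partial_{y_j}.$$
We write $x,a,y,X,A,Y$ for $x_{11},a_{11},y_1,X_{11},A_{11},Y_1$. Note that $x:N\to\mathbb R$ is a homomorphism.

**Lemma 1.** *There are a cocompact lattice $\Gamma\subset N$ and numbers $\lambda_1>1$ and $\lambda_2,\dots,\lambda_d\in(0,1)$ such that:*

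- **(L1)** *the automorphism $\Delta=(\delta_{\lambda_1},\dots,\delta_{\lambda_d})$ maps $\Gamma$ onto itself;*
- **(L2)** *the projection of $\Gamma$ to each factor is injective;*
- **(L3)** *every $\gamma\in\Gamma$ with $x(\gamma)=0$ is central in $N$.*

*Proof.* Let $K$ be a totally real number field of degree $d$, with ring of integers $\mathcal O$ and embeddings $\iota_1,\dots,\iota_d$. By Dirichlet's unit theorem, the vectors $(\log|\iota_j\varepsilon|)_j$, for $\varepsilon\in\mathcal O^\times$, form a full lattice in the hyperplane $\sum s_j=0$. This lattice meets the open cone $s_2,\dots,s_d<0$. Squaring a suitable unit gives a unit $\varepsilon$ whose conjugates $\lambda_j=\iota_j\varepsilon$ satisfy the stated inequalities.

Embed the Heisenberg group with entries in $\mathcal O$ into $N$ by $(\iota_1,\dots,\iota_d)$. Since $\mathcal O$ embeds as a lattice in $\mathbb R^d$, the image meets the centre of $N$ in a lattice and projects to a lattice in the abelianization. It is therefore a cocompact lattice. It satisfies (L1) and (L2).

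Choose a linear form on $\mathbb R^{2m}$ that does not vanish on the countable set $\iota_1(\mathcal O^{2m})\setminus\{0\}$. It is the first coordinate of some $S\in\mathrm{Sp}(2m,\mathbb R)$. In exponential coordinates, $(v,y)\mapsto(Sv,y)$ is an automorphism of $N_0$ that commutes with the dilations. Applying it to the first factor preserves (L1) and (L2) and gives (L3). ∎

In dimension seven one can take $m=1$, $K=\mathbb Q(\sqrt2)$ and $\varepsilon=3+2\sqrt2$.

### 2.2. The angle function

Choose a smooth function $\varphi:[0,1]\to[0,\pi]$ with $0<\varphi<\pi$ on $(0,1)$, with $\varphi(1-z)=\pi-\varphi(z)$, and with
$$\varphi(z)=e^{-1/z}\sin^2(1/z)+e^{-3/z}\qquad\text{for small }z>0 .$$
This expression and all its derivatives tend to zero as $z\downarrow0$. So the rule $\varphi(z+1)=\varphi(z)+\pi$ extends $\varphi$ smoothly to $\mathbb R$, and
$$\varphi(k)=k\pi,\qquad\varphi'(k)=0\qquad(k\in\mathbb Z).$$
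The function $\rho=|\sin\varphi|$ is even and $1$-periodic, and it vanishes exactly on $\mathbb Z$.

**Lemma 2.** *The points $z_k=1/(\pi k+\pi/2)$ satisfy*
$$\rho(z_k)\int_{z_k}^{1/2}\frac{dz}{\rho(z)}\longrightarrow\infty\qquad(k\to\infty). \tag{2}$$

*Proof.* Let $k$ be large. Then $\rho(z_k)\ge\frac12e^{-\pi k-\pi/2}$. The interval on which $\pi k\le1/z\le\pi k+e^{-\pi k}$ lies in $(z_k,\frac12)$ and has length at least $e^{-\pi k}(\pi k+1)^{-2}$. On this interval $\rho\le\varphi\le2e^{-3\pi k}$. So the left side of (2) is at least $\frac14e^{\pi k-\pi/2}(\pi k+1)^{-2}$. ∎

### 2.3. The manifold and the metric

Define
$$r(z)=r_1(z)=\lambda_1^{\frac12\left(z-\frac{\sin2\pi z}{2\pi}\right)},\qquad r_j(z)=\lambda_j^{z/2}\quad(j\ge2).$$
These functions satisfy
$$r_j(z+2)=\lambda_jr_j(z)\ \text{ for all }j,\qquad r'=0\ \text{ on }\mathbb Z,\qquad r_j'<0\ \text{ for }j\ge2. \tag{3}$$

Let $\Gamma$ act on $\mathbb R\times N$ by left translations of $N$, and let $\Theta(z,h)=(z+2,\Delta h)$. Define
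$$M=\langle\Gamma,\Theta\rangle\backslash(\mathbb R\times N).$$
By (L1), this is the mapping torus of a diffeomorphism of $\Gamma\backslash N$. It is a compact manifold of dimension $d(2m+1)+1$.

Consider the frame on $\mathbb R\times N$ consisting of
$$V=r^2Y,\qquad U=\cos\varphi\,\partial_z+r\sin\varphi\,X,\qquad W=-\sin\varphi\,\partial_z+r\cos\varphi\,X,\qquad rA,$$
together with
$$r_jX_{ij},\quad r_jA_{ij}\quad\big((i,j)\ne(1,1)\big),\qquad\qquad r_j^2Y_j\quad(j\ge2).$$
Define $g$ by
$$g(U,V)=1,\qquad g(U,U)=g(V,V)=0,$$
and by declaring the remaining frame fields orthonormal and orthogonal to $U$ and $V$. This is a smooth Lorentzian metric.

The frame is $\Gamma$-invariant. It is also $\Theta$-invariant: $\varphi(z+2)=\varphi(z)+2\pi$, and $\Delta_*$ multiplies $X_{ij},A_{ij}$ by $\lambda_j$ and $Y_j$ by $\lambda_j^2$, which matches (3). So the frame and the metric descend to $M$. In particular $M$ is parallelizable, and $U-V$ is a timelike vector field on it.

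## 3. The geodesic equations

We use the Hamiltonian form of the geodesic flow on $T^*(\mathbb R\times N)$. For a vector field $Z$, let $P_Z(p)=p(Z)$. Put
$$c_j=P_{Y_j},\qquad c=c_1,\qquad q=P_A=p_a+cx,\qquad Q_{ij}=P_{X_{ij}}^2+P_{A_{ij}}^2.$$
We have
$$P_U=p_z\cos\varphi+rp_x\sin\varphi,\qquad P_W=-p_z\sin\varphi+rp_x\cos\varphi .$$
The Hamiltonian $H=\frac12g^{-1}(p,p)$ is given by
$$2H=2cr^2P_U+P_W^2+r^2(q^2+B)+\Phi(z), \tag{4}$$
where
$$B=\sum_{i\ge2}Q_{i1},\qquad \Phi(z)=\sum_{j\ge2}\Big(r_j(z)^2\sum_iQ_{ij}+r_j(z)^4c_j^2\Big).$$

The coordinates $a_{ij}$ and $y_j$ do not occur in $H$, so $p_{a_{ij}}$ and $c_j$ are conserved. For $(i,j)\neq(1,1)$, the variables $x_{ij}$ and $p_{x_{ij}}$ enter $H$ only through $Q_{ij}$, so $Q_{ij}$ is conserved too.

Along a given geodesic, $B$ is therefore a constant and $\Phi$ is a fixed function of $z$. By (3),
$$\text{either }\ \Phi'<0\ \text{ everywhere, or }\ \Phi\equiv0. \tag{5}$$
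In the second case all momenta in the factors $j\ge2$ vanish, and the components of the geodesic in those factors are constant.

Hamilton's equations include
$$\dot z=cr^2\cos\varphi-P_W\sin\varphi,\qquad \dot x=cr^3\sin\varphi+rP_W\cos\varphi,\qquad \dot p_x=-cr^2q. \tag{6}$$
The first two give
$$\dot x\sin\varphi+r\dot z\cos\varphi=cr^3. \tag{7}$$
Now square the first equation of (6), eliminate $P_W^2$ by (4), and use $P_U\sin\varphi+P_W\cos\varphi=rp_x$. The result is
$$\dot z^2=c^2r^4\cos^2\varphi-2cr^3p_x\sin\varphi+\big(E(z)-r^2q^2\big)\sin^2\varphi . \tag{8}$$
Here $E(z)=2H-r(z)^2B-\Phi(z)$ is a fixed smooth function along the geodesic.

**Lemma 3 (confinement).** *If $c=0$, then $z$ is either a constant integer or never an integer. If $c\ne0$, then $z$ is an integer at no more than one time. In both cases $z$ is bounded along the whole geodesic.*

*Proof.* If $c=0$, then $\dot z=-P_W(t)\sin\varphi(z)$. The integers are constant solutions of this equation, and the claim follows from uniqueness.

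If $c\neq0$, then $\dot z=(-1)^kcr^2\ne0$ whenever $z=k\in\mathbb Z$. So the times at which $z$ is an integer are isolated. Suppose there are two consecutive such times. If $z$ has the same value at both, then $\dot z$ has opposite signs at them. If the values differ by one, then $\dot z$ has the same sign at both. Each alternative contradicts the formula for $\dot z$. ∎

## 4. There are no closed geodesics

Suppose that $M$ has a closed geodesic of period $L$. It lifts to a geodesic $\alpha:\mathbb R\to\mathbb R\times N$ with $\alpha(t+L)=\gamma\alpha(t)$ for some deck transformation $\gamma$.

By Lemma 3, $z$ is bounded, so $\gamma\in\Gamma$. Hence $z$ is $L$-periodic. So are $p_z$, $q$ and $P_W$, which are the momenta of $\Gamma$-invariant vector fields.

**The case $c\ne0$.** Since $z$ is periodic, Lemma 3 shows that it is never an integer. Since $q=p_a+cx$ is periodic and $p_a$ is constant, $x$ is periodic. By (7),
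$$\dot x+r(z)\cot\varphi(z)\,\dot z=\frac{cr^3}{\sin\varphi}.$$
The left side has integral zero over a period. The right side is continuous and never zero. This is a contradiction.

**The case $c=0$.** Now $p_x$ and $q=p_a$ are constant, and so are all $p_{x_{i1}}$. Hamilton's equations give
$$\dot a_{i1}=r^2p_{a_{i1}}\quad(i\ge1),\qquad \dot x_{i1}=r^2p_{x_{i1}}\quad(i\ge2), \tag{9}$$
and
$$\dot p_z=-P_W\,\partial_zP_W-rr'(q^2+B)-\tfrac12\Phi'. \tag{10}$$
Since $\dot P_W=(\partial_zP_W)\dot z-\dot p_z\sin\varphi$ and $\dot z=-P_W\sin\varphi$, we obtain
$$\dot P_W=\big(rr'(q^2+B)+\tfrac12\Phi'\big)\sin\varphi. \tag{11}$$
If $\gamma$ is central, the coordinates in (9) are periodic, so the constant momenta in (9) vanish. Thus
$$\gamma\text{ central}\quad\Longrightarrow\quad q=B=0. \tag{12}$$

We claim that $\Phi\equiv0$. Lemma 3 leaves two possibilities.

* *$z$ is a constant integer.* There $\varphi'=r'=0$, so $\partial_zP_W=0$, and (10) reads $\dot p_z=-\frac12\Phi'$. Since $p_z$ is periodic, (5) gives $\Phi\equiv0$.
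* *$z$ is never an integer.* By (7), $\dot x=-r(z)\cot\varphi(z)\,\dot z$, so $x$ is periodic and $x(\gamma)=0$. By (L3), $\gamma$ is central. Then (11) and (12) give $\dot P_W=\frac12\Phi'\sin\varphi$. Since $P_W$ is periodic and $\sin\varphi$ never vanishes, (5) gives $\Phi\equiv0$.

It follows that the component of $\alpha$ in the second factor of $N$ is constant. So $\gamma$ has trivial second component, and $\gamma=1$ by (L2). Thus $\alpha$ itself is periodic.

By (12), $q=B=0$, and by (11), $P_W$ is constant. If $P_W\ne0$, then (6) makes $x$ strictly monotone in the first possibility above, and $z$ strictly monotone in the second. Hence $P_W=0$.

Now $z$, $p_z$ and $P_U$ are constant. The only coordinate that can vary is $y$, and $\dot y=r^2P_U$ is constant. Periodicity forces $\dot y=0$, so $\alpha$ is constant. This contradiction proves part 2 of Theorem A.

## 5. Completeness

By time reversal, it suffices to exclude a geodesic defined on $[0,T)$, with $T<\infty$, that does not extend to $T$. Lift such a geodesic to $\mathbb R\times N$.

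By Lemma 3, $z$ is bounded. So the $r_j$ are bounded above and away from zero, and $E(z)$ is bounded. The conservation laws then bound the momenta of all the frame fields, except possibly $U$, $W$ and $rA$. It is therefore enough to prove that
$$P_U,\ P_W\text{ and }q\text{ are bounded on }[0,T). \tag{13}$$
Indeed, the frame descends to the compact manifold $M$. So (13) keeps the Hamiltonian trajectory in a compact subset of $T^*M$, and the trajectory extends past $T$.

Below, $C$ denotes positive constants that may depend on the geodesic and may change from line to line.

### 5.1. The case $c=0$

Here $p_x$ and $q$ are constant, and $P_W$ is bounded by (4). Equation (10) gives $|\dot p_z|\le C(1+|p_z|)$. So $p_z$ is bounded on $[0,T)$, and (13) follows.

### 5.2. The case $c\ne0$

Rescale time by a positive factor so that $|c|=1$. By Lemma 3, after discarding an initial segment, we may assume that $z$ stays in an open interval $I$ between consecutive integers. We may also assume that
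$$\int_0^Tr^2\,dt\le\frac\pi3. \tag{14}$$

Let $\sigma=\pm1$ be the sign of $\sin\varphi$ on $I$, and put
$$\xi=\sigma q,\qquad \eta=-\sigma c\,p_x,\qquad \kappa(z)=c\cos\varphi(z).$$
Then $\kappa^2+\rho^2=1$. Equations (6)–(8) give
$$\rho\,\dot\xi=r^3-r\kappa\dot z,\qquad \dot\eta=r^2\xi, \tag{15}$$
$$\dot z^2=\kappa^2r^4+2\rho r^3\eta+\rho^2\big(E-r^2\xi^2\big). \tag{16}$$

At an endpoint of $I$ we have $\kappa=\pm1$. Call the endpoint an *entrance* if $\kappa\,\partial_z$ points into $I$ there, and an *exit* otherwise.

#### Step 1. A priori bounds

By (16),
$$|\dot z|\le\frac{r^4+\dot z^2}{2r^2}\le r^2+\rho r\eta+\frac{\rho^2E}{2r^2}.$$
By (15), $\rho\dot\xi\ge r^3-r|\dot z|$. Together these give
$$f:=\dot\xi+r^2\eta\ \ge\ -\frac{\rho E}{2r}\ \ge\ -C .$$

The complex function $\zeta=\xi+\mathrm i\eta$ satisfies $\dot\zeta=\mathrm ir^2\zeta+f$. With $\theta(t)=\int_0^tr^2\,ds$, we have
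$$\zeta(t)=e^{\mathrm i\theta(t)}\zeta(0)+\int_0^te^{\mathrm i(\theta(t)-\theta(s))}f(s)\,ds .$$
By (14), the angles $\theta(t)-\theta(s)$ lie in $[0,\pi/3]$. The negative part of $f$ is bounded. Therefore the nondecreasing function $J(t)=\int_0^t\max(f,0)\,ds$ satisfies
$$\tfrac12J-C\le\xi\le J+C,\qquad -C\le\eta\le J+C. \tag{17}$$

In particular $\eta\le2|\xi|+C$. So (16) gives
$$\dot z^2+r^2(\rho\xi)^2\le C+C\rho|\xi|,$$
and hence
$$\rho|\xi|\le C,\qquad|\dot z|\le C. \tag{18}$$
Consequently $z(t)$ has a limit $z_*\in\bar I$ as $t\to T$.

#### Step 2. The limit $z_*$ is not an entrance

Suppose that it is. Choose $t_0$ such that, for $t\geq t_0$, the point $z(t)$ lies in an interval around $z_*$ on which $|\kappa|\ge\frac12$. By (15),
$$\xi(t)\ge\xi(t_0)-\int_{z(t_0)}^{z(t)}\frac{r\kappa}{\rho}\,dz\qquad(t\ge t_0).$$

For every large $k$ there is a time $t_k>t_0$ with $|z(t_k)-z_*|=z_k$, where $z_k$ is as in Lemma 2. Since $z_*$ is an entrance, the integration from $z(t_0)$ to $z(t_k)$ runs against the direction of $\kappa\,\partial_z$. As $\rho$ is even and $1$-periodic, we get
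$$\xi(t_k)\ge-C+\frac1C\int_{z_k}^{1/2}\frac{dz}{\rho}.$$
By Lemma 2, $\rho\xi\to\infty$ along the times $t_k$. This contradicts (18).

#### Step 3. The function $J$ is bounded

Suppose that it is not. Then $\xi\to+\infty$ by (17), and $\rho\to0$ by (18). So $z_*$ is an endpoint of $I$, and by Step 2 it is an exit.

Put $D(t)=|z(t)-z_*|$. This function is smooth and positive, and it tends to zero. Restrict to a final interval of time on which $\xi\ge1$ and $\kappa$ has the sign of $\kappa(z_*)$. On this interval,
$$\kappa\dot z=-|\kappa|\,\dot D. \tag{19}$$
Since $J$ is nondecreasing, (17) gives
$$\xi(s)\le C\xi(t)\qquad(s\le t). \tag{20}$$
In (16), use $\kappa^2=1-\rho^2$, $\eta\ge-C$, $\xi\ge1$ and (18). This gives $\dot z^2\ge r^4-C\rho\xi$. Since $\dot z$ is bounded, it follows that
$$(\kappa\dot z)^2\ge r^4-C\rho\xi. \tag{21}$$

We now bound the growth of $\xi$ in two situations.

**(a)** *If $\dot D(t)\le0$, then $\dot\xi(t)\le C\xi(t)$.*

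By (19), $\kappa\dot z\ge0$. So (15) and (21) give
$$\rho\dot\xi=r\,\frac{r^4-(\kappa\dot z)^2}{r^2+\kappa\dot z}\le C\rho\xi .$$

**(b)** *If $t_1<t_2$, $z(t_1)=z(t_2)$ and $\dot z(t_1)=0$, then*
$$\xi(t_2)-\xi(t_1)\le C\int_{t_1}^{t_2}\xi\,dt .$$

The functions $\rho,r,\kappa,E$ take the same values at $t_1$ and $t_2$. By (21) at $t_1$, the common value of $\rho$ satisfies $1/\rho\le C\xi(t_1)$. Subtract (16) at $t_1$ from (16) at $t_2$, and use $\dot z(t_2)^2\ge0=\dot z(t_1)^2$. With (15), this gives
$$\xi(t_2)^2-\xi(t_1)^2\le\frac{2r}{\rho}\big(\eta(t_2)-\eta(t_1)\big)\le C\xi(t_1)\int_{t_1}^{t_2}\xi\,dt .$$
Dividing by $\xi(t_1)+\xi(t_2)$ proves (b).

Since $D>0$ and $D\to0$, there are times $s_0$ arbitrarily close to $T$ with $\dot D(s_0)<0$. For such a time, consider the set of record times
$$R=\Big\{t\in[s_0,T):\ D(t)=\min_{[s_0,t]}D\Big\}.$$
This set is closed in $[s_0,T)$, contains a right neighbourhood of $s_0$, and accumulates at $T$. On $R$ we have $\dot D\le0$, so (a) applies there.

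Fix $t\in R$. The set $[s_0,t]\setminus R$ is a countable union of disjoint open intervals $(t_1,t_2)$ with endpoints in $R$ and $t_1>s_0$. On each of them the running minimum of $D$ is constant. Hence $D(t_1)=D(t_2)$, and $t_1$ is a local minimum of $D$. So (b) applies to each interval.

Integrate $\dot\xi$ over $R\cap[s_0,t]$ and over these intervals, and then use (20):
$$\xi(t)-\xi(s_0)\le C\int_{s_0}^t\xi\,ds\le C(T-s_0)\,\xi(t).$$
The constants do not depend on $s_0$ or $t$. Choose $s_0$ so that the last coefficient is at most $\frac12$. Then $\xi(t)\le2\xi(s_0)$ for all $t\in R$. This contradicts $\xi\to\infty$, so $J$ is bounded.

#### Step 4. Conclusion

By (17) and Step 3, $\xi$ and $\eta$ are bounded. In particular $q$ is bounded. By (6),
$$\rho\,|P_W|=|\kappa r^2-\dot z|. \tag{22}$$
If $z_*\in I$, then $\rho$ is bounded away from zero, and $P_W$ is bounded.

Otherwise $z_*$ is an exit. By (16),
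$$\dot z^2-\kappa^2r^4=O(\rho).$$
Thus $|\dot z|\to r(z_*)^2>0$, and $\dot z$ eventually has a constant sign. Since $z$ tends to $z_*$ from inside $I$, this sign points out of $I$, so it is the sign of $\kappa(z_*)$. Hence $|\kappa r^2+\dot z|\to2r(z_*)^2$, and therefore $\kappa r^2-\dot z=O(\rho)$. By (22), $P_W$ is bounded in this case too.

Finally, $cr^2$ is bounded away from zero, so (4) bounds $P_U$. This proves (13) and completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

### The group and the lattice

Let $d=n-2\ge3$. We use a totally real field $K$ of degree $d$ whose only proper subfield is $\mathbb Q$.

Such a field exists by a standard argument. Prescribing the factorization of a monic integer polynomial of degree $d$ modulo three suitable primes forces its Galois group to be $S_d$. These congruences can be met by adding to $\prod_{i=1}^d(X-ih)$ a polynomial of degree less than $d$, with coefficients bounded independently of the integer $h$. For large $h$, the sum alternates in sign at the points $(i+\frac12)h$, $0\le i\le d$, so all its roots are real. A root generates the required field, because $S_{d-1}$ is maximal in $S_d$.

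As in Lemma 1, choose a totally positive unit $\varepsilon_1$ with $\iota_1\varepsilon_1>1$ and $\iota_j\varepsilon_1<1$ for $j\ge2$. The unit group has rank $d-1\ge2$, so there is a totally positive unit $\varepsilon_2$ multiplicatively independent of $\varepsilon_1$. Define linear forms on $\mathbb R^2$ by
$$\ell_j(\tau)=\tau_1\log\iota_j\varepsilon_1+\tau_2\log\iota_j\varepsilon_2 .$$
For $\tau\in\mathbb Z^2\setminus\{0\}$, the unit $\varepsilon_1^{\tau_1}\varepsilon_2^{\tau_2}$ is irrational, so it generates $K$. Therefore
$$\ell_1(\tau)\ne0,\qquad\ell_j(\tau)\ne\ell_1(\tau)\quad(j\ge2). \tag{23}$$

Choose a vector $e_w$ of irrational slope, so close to $(1,0)$ that $\ell_1(e_w)>0$ and $\ell_j(e_w)<0$ for $j\ge2$. Rescale it so that $\ell_1(e_w)=1$. Let $e_u$ span $\ker\ell_1$. In the linear coordinates $(u,w)$ of the basis $(e_u,e_w)$,
$$\ell_1=w,\qquad\ell_j=\mu_ju-\nu_jw\quad\text{with }\nu_j>0\quad(j\ge2).$$
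Since $e_w$ has irrational slope, $u$ does not vanish on $\mathbb Z^2\setminus\{0\}$.

Let $G=\mathbb R^d\rtimes\mathbb R^2$, where $\tau$ acts by $\operatorname{diag}(e^{\ell_j(\tau)})$. Embed $\mathcal O$ in $\mathbb R^d$ by $(\iota_1,\dots,\iota_d)$. Then $\Lambda=\mathcal O\rtimes\mathbb Z^2$ is a cocompact lattice in $G$.

### The metric and its geodesics

With coordinates $y_j$ on $\mathbb R^d$, a left-invariant frame is $\partial_u,\ \partial_w,\ e^{\ell_j}\partial_{y_j}$. Put $P_j=e^{\ell_j}p_{y_j}$. Define a left-invariant Lorentzian metric by its Hamiltonian
$$2H=p_w^2+2p_uP_1+P_1^2+\sum_{j\ge2}P_j^2 .$$
The momenta $p_{y_j}$ are conserved, and
$$\dot u=P_1,\qquad\dot w=p_w,\qquad\dot P_1=p_wP_1,\qquad\dot p_w=-p_uP_1-P_1^2+\sum_{j\ge2}\nu_jP_j^2. \tag{24}$$

Suppose that a geodesic of $\Lambda\backslash G$ satisfies (1), and lift it to $G$. The endpoints of the lift differ by an element of $\Lambda$. Let $\tau\in\mathbb Z^2$ be the projection of that element. Each left-invariant momentum at time $L$ is $k$ times its value at time $0$. Hence
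$$p_{y_j}\ne0\quad\Longrightarrow\quad k=e^{\ell_j(\tau)}. \tag{25}$$

**The case $p_{y_1}\ne0$.** By (24), $u$ is strictly monotone, so $\tau\ne0$. By (23) and (25), $k\ne1$ and $p_{y_j}=0$ for all $j\ge2$. Since $k\ne1$, the geodesic is null, so $-2p_uP_1=p_w^2+P_1^2$. Then (24) gives
$$\frac{d}{dt}\Big(\frac{p_w}{P_1}\Big)=-\frac{p_w^2+P_1^2}{2P_1}\ne0 .$$
But $p_w/P_1$ has the same value at times $0$ and $L$. This is a contradiction.

**The case $p_{y_1}=0$.** Now $u$ is constant, so $\tau=0$.

If some $p_{y_j}\ne0$, then $k=1$ by (25), while $p_w$ is strictly increasing by (24). This is impossible. So all $p_{y_j}$ vanish, and $p_u$ and $p_w$ are constant. Since $w(L)=w(0)$, we have $p_w=0$.

The geodesic therefore moves parallel to the $y_1$-axis with constant velocity $e^wp_u$. The lattice $\mathcal O\subset\mathbb R^d$ has no nonzero point on that axis. So the velocity is zero, a contradiction. This proves Theorem B. ∎

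## 7. What remains open

Condition (2) fails if $\rho$ is monotone on some interval $(0,\delta)$, so the function $\varphi$ cannot be real analytic. The construction therefore leaves open whether a complete example can be real analytic. It also gives no simply connected example.

The problem of [AC] is not decided here in the individual dimensions $n\ge3$ for which $n-1$ is a prime or a power of two, in particular for $3\le n\le6$. Theorem B and Galloway's theorem for surfaces leave only dimensions three and four for the question whether every compact Lorentzian manifold has a closed or weakly closed geodesic.

## References

[A] S. Allout, *Closed locally symmetric spacetimes*, arXiv:2610.25542.

[ABZ] S. Allout, A. Belkacem, A. Zeghib, *On closed geodesics in Lorentz manifolds*, arXiv:2307.16810.

[AC] S. Allout, S. Chaib, *Closed geodesics on compact semi-Riemannian manifolds*, arXiv:2610.23552.

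[AM] A. Abbondandolo, P. Majer, *A Morse complex for Lorentzian geodesics*, arXiv:math/0605261.

[BM] K. Burns, V. S. Matveev, *Open problems and questions about geodesics*, arXiv:1308.5417.

[BMP] L. Biliotti, F. Mercuri, P. Piccione, *On a Gromoll–Meyer type theorem in globally hyperbolic stationary spacetimes*, Comm. Anal. Geom. 16 (2008), 333–393.

[FJP] J. L. Flores, M. A. Javaloyes, P. Piccione, *Periodic geodesics and geometry of compact Lorentzian manifolds with a Killing vector field*, arXiv:0812.1163.

[G1] G. J. Galloway, *Closed timelike geodesics*, Trans. Amer. Math. Soc. 285 (1984), 379–388.

[G2] G. J. Galloway, *Compact Lorentzian manifolds without closed nonspacelike geodesics*, Proc. Amer. Math. Soc. 98 (1986), 119–123.

[HM] M. Hanounah, L. Mehidi, *On completeness of foliated structures, and null Killing fields*, arXiv:2403.15722.

[PT1] P. Piccione, D. V. Tausk, *The Morse index theorem in semi-Riemannian geometry*, Topology 41 (2002); arXiv:math/0011090.

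[PT2] P. Piccione, D. V. Tausk, *An index theory for paths that are solutions of a class of strongly indefinite variational problems*, arXiv:math/0108044.

[Sm] S. Smale, *Differentiable dynamical systems*, Bull. Amer. Math. Soc. 73 (1967), 747–817.

[Su] S. Suhr, *Closed geodesics in Lorentzian surfaces*, Trans. Amer. Math. Soc. 365 (2013), 1469–1486.

[T] F. J. Tipler, *Existence of closed timelike geodesics in Lorentz spaces*, Proc. Amer. Math. Soc. 76 (1979), 145–147.
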